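\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bigO}{\mathcal O}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Domino tilings of L-shaped Aztec domains:\\ an expansion uniform in all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand, to all orders, the weighted number of domino tilings of an Aztec diamond from which a rectangular corner has been removed. The constants in the error bounds do not depend on the size of the diamond, the two sides of the corner, or the weight. The first approximation is MacMahon's number of boxed plane partitions times an explicit algebraic factor. For weights $0<a\le1$, its relative error is $\bigO(1/\log(1/P))$ as $P\to0$, where $P$ is the probability that the corner is frozen, and this order is optimal. For corners of critical size we prove a Tracy--Widom approximation with rate $n^{-2/3}$, where $n$ is the smallest of three integer parameters, again with an absolute constant. The proofs use a maximum principle for the Painlev\'e VI equation.
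\end{abstract}
\noindent{\small{\sc AMS Subject Classification (2020)}: 41A60, 60F10, 34M55, 05A16.}

\noindent{\small{\sc Keywords}: Domino tilings, last passage percolation, uniform asymptotics, Painlev\'e equations.}

\section{Introduction and main results}

\paragraph{L-shaped Aztec domains.}
The unit lattice squares contained in $\{|x|+|y|\le N+1\}$ form the Aztec diamond $A_N$. For $1\le m\le N$ and $1\le k\le m+1$, those which also lie in
\[
\{y\le\max(2m-1-N-x,\ x-2m-1+N+2k)\}
\]
form the L-shaped domain $A_N^{m,k}$. For $m<N$, a second domain $\tilde A_N^{m,k}$ is obtained from $A_N^{m+1,k+1}$ by cutting a vertical slit of unit length at the bottom of the notch; see \cite[Section 1]{CC}. Give each vertical domino the weight $a>0$ and each horizontal domino the weight $1$. Following Charlier and Claeys \cite{CC0,CC}, we write $F_N^{m,k}(a;\epsilon)$ for the total weight of the tilings of $A_N^{m,k}$ (if $\epsilon=1$) or $\tilde A_N^{m,k}$ (if $\epsilon=0$). The tilings of $A_N$ have total weight $F_N(a)=(1+a^2)^{N(N+1)/2}$ \cite{EKLP}.

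We study the ratio
\begin{equation}\label{P}
P=\frac{F_N^{m,k+1}(a;\epsilon)}{F_N(a)}\qquad\text{in terms of}\qquad r=N-m+\epsilon,\quad s=m-k,\quad k,\quad t=\frac{a^2}{1+a^2}.
\end{equation}
The removed corner has sides $r$ and $s$, and $P$ is the probability that it is frozen in a random tiling of $A_N$ (and, if $\epsilon=0$, that no domino crosses the slit). If $rsk=0$, then $P=(1-t)^{rs}$. We therefore assume that $r,s,k\ge1$, and we set
\[
n=\min(r,s,k),\qquad \nu=r+s+k,\qquad \alpha=r-s,\qquad \gamma=\sqrt{rs(r+k)(s+k)}.
\]
The corner reaches the arctic curve when $a$ equals the value $a_c$ defined by
\begin{equation}\label{tc}
\frac{a_c^2}{1+a_c^2}=t_c=\frac{\big(\sqrt{(r+k)(s+k)}-\sqrt{rs}\big)^2}{\nu^2}.
\end{equation}

\paragraph{Known results on frozen corners.}
Colomo and Pronko \cite{CP13,CP15} found the term of order $N^2$ in $\log P$ when $r,s,k$ are proportional to $N$ and $a>a_c$. For square corners, $r=s$, Kitaev and Pronko \cite{KP} obtained the complete expansion in that regime.

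Charlier and Claeys \cite{CC} fix $a\le1$, keep $\mu=m/N$ in $[\delta,1-\delta]$, and let $\kappa=k/N$ vary. With
\[
\kappa_2=\frac{a^2(2\mu-1)+2a\sqrt{\mu(1-\mu)}}{1+a^2},
\]
their main result \cite[Theorem 1.4]{CC} reads
\begin{equation}\label{CCmain}
\log F_N^{m,k+1}(a;\epsilon)=C_2N^2+C_1N-\tfrac1{12}\log N+C_0+\bigO\Big(\frac1{N(\kappa_2-\kappa)^2}\Big)+o(1),
\end{equation}
provided that $\kappa\le\mu-\delta$ and that $k$ and $N^{2/3}(\kappa_2-\kappa)$ are large. The coefficients $C_j=C_j(\kappa+\frac1{2N},\mu)$ are given by integrals. They also treat bounded $k$, and they prove a Tracy--Widom approximation for $N\kappa_2-k\le N^c$ with $c<2/5$. These results do not determine $P$ up to a factor $1+o(1)$ when $N\kappa_2-k$ lies between $N^{2/5}$ and $N^{1/2}$. They also exclude thin corners and weights $a\to0$.

As was found by Johansson \cite{J00,J02}, $P$ is a distribution function of geometric last passage percolation. In that language, the leading order of the moderate deviations is due to Baik, Deift, McLaughlin, Miller and Zhou \cite{BDMMZ}. Byun, Charlier, Moreillon and Simm \cite{BCMS} used the Jacobi unitary ensemble to obtain $\log P$ in closed form up to $\bigO(N^{-1}\log N)$, for a fixed weight and fixed limiting ratios $r:s:k$. For fixed non-critical potentials, expansions of such matrix integrals to all orders are the subject of \cite{BG}.

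\paragraph{Statement of results.}
Our purpose is to remove all assumptions on the relative sizes of $r,s,k$ and $a$. For $a>a_c$, we will see that the equation
\begin{equation}\label{w}
a^2=\frac{(k-2w)^2(r+w)(s+w)}{(r+s+2w)^2\,w(k-w)}
\end{equation}
has exactly one root $w$ in $(0,w_c)$, where $w_c=(\gamma-rs)/\nu$. It determines the positive numbers
\begin{equation}\label{XY}
\begin{aligned}
X&=r+s+2w,& A&=(r+w)(s+w),& \Delta&=rsY-\nu w^2,& D_r&=rk+(k-\alpha)w,\\
Y&=k-2w,& B&=w(k-w),& S&=XY\Delta+4\nu AB,& D_s&=sk+(k+\alpha)w.
\end{aligned}
\end{equation}
The first two terms of our expansion are
\begin{align}
\Phi_0={}&rs\log\frac{(r+s)^2w}{rsk}+(r+k)(s+k)\log\frac{k-w}{k}+r(r+k)\log\frac{r+w}r+s(s+k)\log\frac{s+w}s\nonumber\\
&-\frac{k^2}2\log\frac Yk-\frac{\alpha^2}2\log\frac X{r+s}-r(s+k)\log\frac{D_r}{rk}-s(r+k)\log\frac{D_s}{sk},\label{Phi0}\\
\Phi_1={}&\frac18\log\frac{rsXY}{(r+s)\Delta}-\frac1{24}\log\frac{S}{rs(r+s)k^2}.\label{Phi1}
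\end{align}
The further terms $\Phi_2,\Phi_3,\dots$ are primitives of rational functions of $w$, constructed recursively in Section \ref{sec:formal}. The role of $N^2$ is taken by
\begin{equation}\label{Lambda}
\Lambda=th^3\,(4A+th\alpha^2),\qquad h=1-\frac{Y}{a^2X}\in(0,1).
\end{equation}
We put $\Lambda=0$ for $a\le a_c$. Finally, with $\mathcal G$ denoting Barnes' function, let
\begin{equation}\label{Mac}
M=\frac{\mathcal G(r+1)\mathcal G(s+1)\mathcal G(k+1)\mathcal G(\nu+1)}{\mathcal G(r+s+1)\mathcal G(r+k+1)\mathcal G(s+k+1)}
\end{equation}
be MacMahon's number of plane partitions in an $r\times s\times k$ box.

\begin{theorem}{\bf (Large removed corner).}\label{thm:large}
For every integer $K\ge1$ there is a constant $\mathsf C_K$, depending only on $K$, with the following property. For all $r,s,k\ge1$ and $a>a_c$ such that $\Lambda\ge\mathsf C_K$,
\begin{equation}\label{main}
\Big|\log P-\log M-\sum_{g=0}^K\Phi_g\Big|\le\frac{\mathsf C_K}{\Lambda^{K}},\qquad\text{and}\qquad|\Phi_g|\le\frac{\mathsf C_K}{\Lambda^{g-1}}\quad(2\le g\le K).
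\end{equation}
Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{PLambda}
\log(1/P)\le C(1+\Lambda)\qquad\text{for all } r,s,k\ge1,\quad 0<a\le1.
\end{equation}
In particular, uniformly in $N,m,k,\epsilon$ and $a\in(0,1]$,
\begin{equation}\label{headline}
F_N^{m,k+1}(a;\epsilon)=F_N(a)\,M\,e^{\Phi_0+\Phi_1}\Big(1+\bigO\Big(\frac1{\log(1/P)}\Big)\Big)\qquad\text{as }P\to0.
\end{equation}
\end{theorem}

To compare this with \eqref{CCmain}, we introduce
\begin{equation}\label{IJ}
I=\Phi_0|_{w=w_c}-\Phi_0,\qquad J=\frac{\nu^2\Delta^3S}{\gamma^4X^3Y^3},\qquad k_c=a^2(r+s)+2a\sqrt{(1+a^2)rs}.
\end{equation}
At fixed $a$, both $I$ and $J$ are homogeneous of degree $2$ in $(r,s,k)$.

\begin{corollary}\label{cor:IJ}
If $\Lambda\ge\mathsf C_1$, then, with an absolute implied constant and with $\zeta$ the Riemann zeta function,
\begin{equation}\label{mainIJ}
\log P=-I-\frac1{24}\log J+\zeta'(-1)+\bigO\Big(\frac1\Lambda+\frac1{n^2}\Big).
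\end{equation}
The condition $a>a_c$ is equivalent to $k<k_c$, and in that case
\begin{equation}\label{Lambdalower}
\Lambda\ge\frac{t\,rs}2\Big(1-\frac k{k_c}\Big)^3+\frac{t^2\alpha^2}{16}\Big(1-\frac k{k_c}\Big)^4.
\end{equation}
In particular, for $\delta\le\mu\le1-\delta$ and $0<\kappa<\min(\kappa_2,\mu-\delta)$, we have $\Lambda\ge c(a,\delta)N^2(\kappa_2-\kappa)^3$ with $c(a,\delta)>0$.
\end{corollary}

\begin{remark}
In the setting of \eqref{CCmain}, the error in \eqref{main} is thus $\bigO\big((N^2(\kappa_2-\kappa)^3)^{-K}\big)$, down to $k=1$. It is small as soon as $N\kappa_2-k\gg N^{1/3}$, that is, up to the Tracy--Widom window. By \eqref{Lambdalower}, the theorem also applies to corners of width $s=1$, to corners that end near a point where the arctic curve touches the boundary, and to small weights.

The functions $I$ and $J$ are not new. For fixed ratios they must agree with the coefficients in \cite{CP15,BCMS}, of which \eqref{Phi0}--\eqref{Phi1} are a reparametrization. Our contribution is the error bound, which holds to every order and simultaneously for all parameters.
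\end{remark}

We turn to corners for which $P$ need not be small. Let $u$ be the Hastings--McLeod solution \cite{HM} of $u''=xu+2u^3$, and let $F^{\rm TW}(x)=\exp\big(-\int_x^\infty(x'-x)u(x')^2dx'\big)$ be the Tracy--Widom distribution \cite{TW}.

\begin{theorem}{\bf (Critical removed corner).}\label{thm:crit}
Put
\begin{equation}\label{x}
x=\beta\log\frac{a^2}{a_c^2},\qquad \beta=\big(\gamma\,t_c(1-t_c)\big)^{1/3}.
\end{equation}
There are absolute constants $n_0,C$ such that, whenever $n\ge n_0$ and $x\le n^{1/3}$,
\[
\big|\log P-\log F^{\rm TW}(-x)\big|\le C\,n^{-2/3}\big(1+\max(x,0)\big)^4 .
\]
\end{theorem}

\begin{remark}
When $r,s,k$ are proportional to $N$, \cite[Theorem 1.10]{CC} has, in a slightly different scaling variable, an error $\bigO(N^{-1/3})$ for bounded $x$, and an error $o(1)$ for $x\ll N^{1/15}$. Here the error is $\bigO(N^{-2/3})$ for bounded $x$, and $o(1)$ for $x\ll N^{1/6}$. The logarithmic scale in \eqref{x} and the exponent $2/3$ go back to Johnstone \cite{Jo}, whose bound for the Jacobi ensemble depends on the ratios of the parameters and on an upper bound for $x$. For unbalanced Jacobi ensembles, see also \cite{DGLM}.

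For $a\le1$, our two theorems together give $P$ up to a factor $1+o(1)$ along every sequence with $n+\log(1/P)\to\infty$. We do not study the precise size of $1-P$ for small corners, for which we refer to \cite{KP,BCMS}.
\end{remark}

\begin{remark}
The order of the error in \eqref{headline} is optimal. Let $r=s=k\to\infty$ with $x>0$ fixed. Then $I\to x^3/12$ and $J,\Lambda\to x^3/2$, see \eqref{edge}. By Theorem \ref{thm:crit}, the error in \eqref{mainIJ} tends to
\[
\log F^{\rm TW}(-x)+\frac{x^3}{12}+\frac1{24}\log\frac{x^3}2-\zeta'(-1),
\]
which is asymptotic to $3/(64x^3)$ for large $x$ \cite{BBdF}.
\end{remark}

We also prove two statements for which \cite{CC} gives only numerical evidence.

\begin{corollary}\label{cor:num}
{\rm(a)} The error $\bigO(N^{-1/2})$ in the expansion for bounded $k$ in \cite[Theorem 1.1]{CC} is in fact $\bigO(N^{-1})$, as suggested in \cite[Remark 1.3]{CC}.

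{\rm(b)} For $\frac{a^2}{1+a^2}<\mu<1$, and with $c^*$ the constant of \cite[Theorem 1.10]{CC},
\[
\lim_{\kappa\uparrow\kappa_2}\Big(C_0(\kappa,\mu)+\frac18\log(\kappa_2-\kappa)\Big)=\frac1{24}\log(2c^*)+\zeta'(-1).
\]
By the definition of $C_0$, this is the integral identity left open in the last remark of \cite{CC}.
\end{corollary}

\paragraph{Outline.}
We keep $r,s,k$ fixed and vary $a$. Section \ref{sec:ode} turns the known Painlev\'e VI equation for $P$ into a second order equation for an auxiliary function, which we show to be monotone. Section \ref{sec:crit} compares this function with its Painlev\'e II counterpart and proves Theorem \ref{thm:crit}. Section \ref{sec:large} compares it with a formal solution and proves Theorem \ref{thm:large} and the corollaries.

The idea of expanding the Painlev\'e equation and fixing the constants of integration at a degenerate value of the weight is that of Kitaev and Pronko \cite{KP}; compare also \cite{DIK}. Uniformity comes from a change of scale after which the equation has bounded coefficients and a single large parameter $\Lambda$, so that a maximum principle applies.

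From now on, $c,C>0$ and all implied constants are absolute, except that they may depend on the order of an expansion or of a derivative. We relax this convention only where we compare with \cite{CC}.

\section{Toeplitz identity and Painlev\'e equation}\label{sec:ode}

Let $\mathsf D_k[f]=\det\big(\oint z^{j-l}f(z)\frac{dz}{2\pi iz}\big)_{j,l=0}^{k-1}$. The next identity is essentially in \cite{J02}. We derive it in order to fix the correspondence between the parameters for both values of $\epsilon$.

\begin{proposition}
We have $P=(1-t)^{rs}Z(t)$, where $Z(t)=\mathsf D_k[(1+z)^r(1+t/z)^s]$.
\end{proposition}
\begin{proof}
Both sides are rational in $a$, so we may take $a<1$. We use two results of \cite{CC0}, in the form given in \cite[Sections 1, 2 and 5]{CC}. First, $F_N^{m,1}=(1+a^2)^{-rm}F_N$. Second, $F_N^{m,k+1}/F_N^{m,k}=T_{12}(0)$, where the matrix $T$ is analytic off the positively oriented unit circle, tends to the identity at infinity, and satisfies
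\[
T_+=T_-\begin{pmatrix}(1-az)^\epsilon z^{k-1}&(1-az)^{-\epsilon}f(z)\\0&(1-az)^{-\epsilon}z^{1-k}\end{pmatrix},\qquad f(z)=\frac{(1-az)^r}{(1+a/z)^m}.
\]
By the jump of $T_{11}$, we have $T_{11,-}=z^{1-k}q(z)$ with $q$ a monic polynomial of degree $k-1$. The jump of $T_{12}$ then reads
\[
(1-az)^\epsilon T_{12,+}-z^{1-k}T_{12,-}=z^{1-k}qf.
\]
It gives $\oint z^{-l}qf\frac{dz}{2\pi iz}=\delta_{l,k-1}T_{12}(0)$ for $0\le l<k$. By Cramer's rule, $\mathsf D_k[f]=T_{12}(0)\mathsf D_{k-1}[f]$. Hence $P=(1+a^2)^{-rm}\mathsf D_k[f]$.

In Heine's formula
\[
\mathsf D_k[f]=\frac{(-1)^{k(k-1)/2}}{k!}\oint\!\cdots\!\oint\prod_{j<l}(z_j-z_l)^2\prod_{j=1}^k\frac{(1-az_j)^rz_j^s}{(z_j+a)^m}\frac{dz_j}{2\pi i},
\]
substitute $z_j\mapsto-a-\frac{1+a^2}az_j$. This gives $\mathsf D_k[f]=(1+a^2)^{rk}Z(t)$.
\end{proof}

Thus $P$ is symmetric in $r$ and $s$, as are our formulas, and we may assume $r\ge s$. Set
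\[
\sigma=-t(1-t)\,\partial_t\log P,\qquad p=\partial_t\sigma .
\]
We need three known facts.

\smallskip\noindent(F1) By Gessel's identity \cite{Ge,BR}, $Z(t)=\sum_{\lambda_1\le k}s_\lambda(1^r)s_\lambda(1^s)t^{|\lambda|}$, where $s_\lambda$ is the Schur function. So $P$ is the probability that the last passage time of an $r\times s$ array of independent geometric weights with parameter $t$ is at most $k$ \cite{J00}. Cutting a plane partition along its diagonal shows that $Z(1)=M$.

\smallskip\noindent(F2) By the duality with the Jacobi ensemble \cite[Section 2]{BCMS}, $P$ is a constant multiple of
\[
\int_{[0,1-t]^s}\prod_{j<l}(x_j-x_l)^2\prod_{j=1}^sx_j^{\alpha}(1-x_j)^k\,dx_j .
\]

\smallskip\noindent(F3) By (F1), $P$ is the function called $F_{k+s,s,r-s}$ in \cite[Section 2.1]{KP}, evaluated at $t$. By \cite[Theorem 1.1]{KP}, see also \cite{FW}, the function $\varsigma=\sigma-\frac{\nu^2}4t+\frac{\nu^2+\alpha^2-k^2}8$ of $t$ satisfies
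\[
t^2(1-t)^2\varsigma'(\varsigma'')^2+\big\{(1-2t)(\varsigma')^2+2\varsigma\varsigma'+\nu_1\nu_2\nu_3\nu_4\big\}^2=\prod_{j=1}^4(\varsigma'+\nu_j^2),
\]
where $\nu_1=\nu_3=-\frac\nu2$, $\nu_2=\frac{\alpha-k}2$ and $\nu_4=\frac{\alpha+k}2$.

\smallskip
Put $p_0=tp-\sigma$ and $p_1=p-p_0$. The expression in braces equals $\varsigma'(p_1-p_0)-\frac{k^2-\alpha^2}4p$. After expanding, we can cancel a factor $\varsigma'=p-\nu^2/4$, which is not identically zero because $1-P=\bigO(t^2)$ as $t\to0$ for fixed $r,s,k$. We are left with
\begin{equation}\label{sigmaform}
\big(t(1-t)\partial_tp\big)^2=(4p-\nu^2)p_0p_1+p(k^2p_1+\alpha^2p_0).
\end{equation}

For $0<y<t<1$ we use the coordinates
\[
\theta=\log\frac t{1-t}=\log a^2,\qquad \eta=\log\frac y{1-y},\qquad d=\theta-\eta>0 .
\]
A dot means $d/d\theta$, and $\theta_c=\log a_c^2$. Define
\begin{equation}\label{UE}
U(y)=\nu^2-\frac{k^2}y-\frac{\alpha^2}{1-y},\qquad E=U(y)-(t-y)U'(y)=\nu^2-\frac{tk^2}{y^2}-\frac{(1-t)\alpha^2}{(1-y)^2},
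\end{equation}
and note that
\begin{equation}\label{b}
t-y=t(1-y)(1-e^{-d}),\qquad b:=\frac{t(1-t)}{t-y}=\frac1{1-e^{-d}}-t .
\end{equation}
The function $U$ is concave, both $U$ and $U'$ are positive at $k/\nu$, and $t_c$ is the only zero of $U$ in $(0,k/\nu)$. In particular,
\begin{equation}\label{Ey}
U'(y)>0\quad\text{and}\quad \partial_yE=2U'-(t-y)U''>0\qquad\text{for }0<y\le\min(t,k/\nu).
\end{equation}

\begin{proposition}\label{prop:ode}
The function $y=t-\sigma/p$ satisfies $0<y<\min(t,k/\nu)$ and $\dot y>0$ for all $\theta\in\mathbb R$, and $y\to k/\nu$ as $\theta\to\infty$. Moreover,
\begin{gather}
\mathcal L[\eta]:=2\ddot\eta+b(\dot\eta^2-2\dot\eta)+(t-y)\dot\eta^2=(t-y)E,\label{ode}\\
\sigma=\frac{t-y}4U(y)+\frac{y(1-y)}{4(t-y)}\dot\eta^2,\qquad\dot\sigma=b\sigma,\qquad \partial_\theta\log P=-\sigma.\label{sigma}
\end{gather}
In terms of $\xi=\sqrt{y(1-y)}\,\dot\eta/(t-y)$, equation \eqref{ode} reads
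\begin{equation}\label{riccati}
2\dot\xi=\sqrt{y(1-y)}\,(\xi^2+E).
\end{equation}
\end{proposition}
\begin{proof}
By (F2), $\sigma>0$. In the variables $\log x_1<\dots<\log x_s$, the integrand in (F2) is log-concave. Marginals of log-concave functions are log-concave \cite{Pr}, so $\log P$ is a concave function of $\log(1-t)$. Its derivative is $\sigma/t$, which is therefore nondecreasing in $t$. Hence $p_0\ge0$, $p>0$ and $p_1>0$.

At a zero of $p_0$ in $(0,1)$ we would have $t\,\partial_tp=\partial_tp_0=0$, contradicting \eqref{sigmaform}. At $t=1$ we have $\sigma=rs$ and $p_0=Z'(1)/Z(1)>0$. So $y=p_0/p$ is a rational function of $t$ with $0<y<t$ on $(0,1]$. In particular, $\dot y>0$ for small $t$.

The definition of $y$ gives $\dot\sigma=b\sigma$ and $\dot y=(t-y)\dot p/p$. Together with \eqref{sigmaform}, this yields
\begin{equation}\label{pxi}
\dot p=\sqrt{y(1-y)}\,\xi\,p,\qquad 4p=\xi^2+U(y),
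\end{equation}
and \eqref{sigma} follows. Differentiating the second equation and dividing by the analytic function $\xi\not\equiv0$ gives \eqref{riccati}. This is \eqref{ode}, because $1-2y+\frac{y(1-y)}{t-y}=b+t-y$.

As $t\to1$ we have $\mathcal L[\eta]\to0$, since $\partial_\theta=t(1-t)\partial_t$. Hence $E\to0$, which means that $y\to k/\nu$.

It remains to prove $\xi>0$. Suppose that $\theta_1$ is the first zero of $\xi$. There $\dot\xi\le0$, so $E\le0$, while $U(y)=4p>0$. Thus $U'(y)>0$ at $\theta_1$. Along the solution,
\begin{equation}\label{Edot}
\dot E=\big(2U'-(t-y)U''\big)\dot y-t(1-t)U'.
\end{equation}
If $E=0$ at $\theta_1$, then $\xi=\dot\xi=0$ and $\ddot\xi<0$ there, which is impossible at a first zero. So $E<0$ at $\theta_1$, and $\xi<0$ on a maximal interval $(\theta_1,\theta_2)$. On this interval $y$ decreases, so $U'(y)$ stays positive, and $E$ decreases by \eqref{Edot}. If $\theta_2<\infty$, then \eqref{riccati} gives $\dot\xi(\theta_2)<0$, which is impossible since $\xi$ reaches $0$ from below. If $\theta_2=\infty$, we contradict $E\to0$.
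\end{proof}

Two elementary tools will provide a priori bounds. For fixed $t$, both $U$ and $E$ are concave functions of $e^{-\eta}$. So if $\mathsf f$ is one of them and vanishes at $\bar\eta$, then
\begin{equation}\label{tangent}
-\mathsf f(\eta)\ge\partial_\eta\mathsf f(\bar\eta)\,(e^{\bar\eta-\eta}-1).
\end{equation}
We will combine this with $(e^z-1)(1-e^{-z})\ge z^2$. The second tool is the barrier argument of Keller and Osserman \cite{Ke,Os}.

\begin{lemma}\label{lem:KO}
Let $c_1>0$, $c_2\ge0$ and $\psi\in C^2[-\rho,\rho]$. If $\psi''\ge c_1\psi^2$ wherever $\psi>c_2$, then $\psi(0)\le c_2+12/(c_1\rho^2)$.
\end{lemma}
\begin{proof}
The function $\varphi=\frac6{c_1}\big((\rho-x)^{-2}+(\rho+x)^{-2}\big)$ satisfies $\varphi''\le c_1\varphi^2$, and $\psi-\varphi$ has an interior maximum. If this maximum exceeded $c_2$, we would have $\psi''>\varphi''$ at that point.
\end{proof}

\section{Critical removed corner}\label{sec:crit}

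In this section $n$ is large, $\tau=n^{-2/3}$, $L=\tau^{-2/3}$ and $\br x=1+|x|$. Note that $\tau L\to0$ and $\tau L^2/\log L\to\infty$. We regard $V=\beta d$ and $v=\log V$ as functions of $x=\beta(\theta-\theta_c)$.

\subsection{The rescaled equation}
Write $U(y)=W(\eta)=\nu^2-k^2-\alpha^2-k^2e^{-\eta}-\alpha^2e^\eta$. From $W(\theta_c)=0$ we get
\[
W'(\theta_c)=4\gamma,\qquad -W''(\theta_c)=2r(s+k)+2s(r+k).
\]
So $R=|W''(\theta_c)|/W'(\theta_c)$ satisfies $1\le R^2\le\frac{r(s+k)}{s(r+k)}$. By \eqref{tc},
\[
t_c\ge\frac{k^2}{4(r+k)(s+k)},\qquad1-t_c=\frac{\big(\sqrt{r(r+k)}+\sqrt{s(s+k)}\big)^2}{\nu^2}\ge\frac r{4(r+k)}.
\]
Therefore $(\beta/R)^3\ge\frac{k^2s^2}{16(s+k)^2}\ge\frac{n^2}{64}$, that is,
\begin{equation}\label{small}
1/\beta\le R/\beta\le4\tau .
\end{equation}

\begin{lemma}
For $|x|\le2L$ we have $V\le C\br x$ and
\begin{equation}\label{veq}
2v''+(v')^2=8V-V^{-2}-4x+\bigO\big(\tau(V^{-1}+V(v')^2+\br x^2)\big).
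\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{ode} becomes
\begin{equation}\label{Veq}
2\beta V''=b\big((V')^2-1\big)+(t-y)(1-V')^2-(t-y)E,
\end{equation}
and $|b-1/d|\le1$ by \eqref{b}. Let $|x|\le2L+1$. Then $|\theta-\theta_c|\le1$, so $t-y\ge e^{-1}t_c(1-t_c)(1-e^{-d})$.

If $V\ge2|x|$, then $\theta_c-\eta\ge d/2$. By \eqref{Ey} and \eqref{tangent}, $-E\ge-U(y)\ge4\gamma(e^{d/2}-1)$, and so $-(t-y)E\ge\beta V^2/e$. Hence $2V''\ge V^2/e-1/V-1$ at such points. Lemma \ref{lem:KO} on $[x-1,x+1]$ gives $V\le C\br x$ for $|x|\le2L$.

Consequently $d$ and $\eta-\theta_c$ are $\bigO(\br x/\beta)$. By \eqref{small}, each of the following relations holds up to a factor $1+\bigO(\tau\br x)$:
\begin{equation}\label{taylor}
t-y\simeq t_c(1-t_c)d,\qquad\frac{t-y}{y(1-y)}\simeq d,\qquad W'(\eta)\simeq4\gamma,\qquad W(\eta)\simeq4\gamma(\eta-\theta_c).
\end{equation}
Thus $(t-y)E=4\beta V\big(x-2V+\bigO(\tau\br x^2)\big)$. Dividing \eqref{Veq} by $\beta V$ gives \eqref{veq}.
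\end{proof}

\subsection{Comparison with Painlev\'e II}
Let $\Sigma(x)=\int_{-x}^\infty u^2$, so that $\log F^{\rm TW}(-x)=-\int_{-\infty}^x\Sigma$. Put $V_*=\Sigma/\Sigma'$ and $v_*=\log V_*$. With $q(x)=u(-x)>0$, we have $\Sigma'=q^2$ and $\Sigma=(q')^2+xq^2-q^4$, and therefore $q'/q=(1-V_*')/(2V_*)$. It follows that
\begin{equation}\label{model}
\Sigma=V_*(x-V_*)+\frac{(1-V_*')^2}{4V_*},\qquad2v_*''+(v_*')^2=8V_*-V_*^{-2}-4x .
\end{equation}
The standard expansions of $u$, which begin with $u(x)\sim{\rm Ai}(x)$ and $u(-x)\sim\sqrt{x/2}$ as $x\to+\infty$ and may be differentiated \cite{HM,BBdF}, give
\begin{equation}\label{modelas}
V_*\asymp\br x\quad(x\ge0),\qquad V_*\asymp\br x^{-1/2}\quad(x\le0),\qquad|v_*'|\le C .
\end{equation}

\begin{proposition}\label{prop:f}
The function $f=v-v_*$ satisfies $|f(x)|\le C\tau\br x$ for $|x|\le L/2$.
\end{proposition}
\begin{proof}
Suppose that $V\le cL^{-1/2}$, with $c$ small, on a unit interval in $[-2L,2L]$. Then \eqref{veq} gives $2v''\le-\frac12(v')^2-L$ there. So $\arctan(v'/\sqrt{2L})$ decreases by at least $\sqrt{2L}/4>\pi$, which is impossible. Hence there are points $x_-\in[-L-1,-L]$ and $x_+\in[L,L+1]$ at which $|f|\le C\log L$.

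Fix $|x_0|\le L/2$, and let $x_1$ maximize $|f(x)|-\tau(x-x_0)^2$ on $[x_-,x_+]$. This function is negative at $x_\pm$, so $x_1$ is an interior point. We may assume $f(x_1)\ne0$, since otherwise $f(x_0)=0$. At $x_1$ we then have $|f'|=2\tau|x_1-x_0|\le1$ and $\sgn(f)f''\le2\tau$. Subtracting \eqref{model} from \eqref{veq} gives, at $x_1$,
\[
2f''+f'(f'+2v_*')=8V_*(e^f-1)+V_*^{-2}(1-e^{-2f})+\bigO\big(\tau V^{-1}+\tau\br{x_1}^2\big).
\]
The two explicit terms on the right have the sign of $f$. By \eqref{modelas}, their sum has modulus at least $c\br{x_1}\min(|f|,1)$. If $f\ge-1$, then $V^{-1}\le C\br{x_1}^{1/2}$. If $f<-1$, the second term has modulus at least $\frac34V^{-2}$, while $C\tau V^{-1}\le\frac14V^{-2}+C^2\tau^2$. In both cases,
\[
\min(|f(x_1)|,1)\le C\tau\big(\br{x_0}+|x_1-x_0|\big)<1 .
\]
Therefore $|f(x_0)|\le|f(x_1)|-\tau(x_1-x_0)^2\le C\tau\br{x_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
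By the mean value theorem, $|f|+|f'|\le C\tau$ at some point of $[0,1]$. At that point $\sigma/\beta=\Sigma+\bigO(\tau)$, by \eqref{sigma}, \eqref{taylor} and \eqref{model}. Furthermore, Proposition \ref{prop:f} gives
\[
\frac d{dx}\log\frac\sigma\Sigma=\frac b\beta-\frac1{V_*}=\bigO\Big(\tau+\frac{\tau\br x}{V_*}\Big),\qquad|x|\le L/2 .
\]
So $\log\frac\sigma{\beta\Sigma}$ is $\bigO(\tau\br x)$ on $[0,L/2]$ and $\bigO(\tau\br x^{5/2})$ on $[-L/2,0]$. On these intervals we have $\Sigma\le C\br x^2$ and $\Sigma\le Ce^{-|x|^{3/2}}$, respectively. Since $\tau L$ is small,
\begin{equation}\label{intsigma}
\int_{-L/2}^x\Big|\frac\sigma\beta-\Sigma\Big|\le C\tau\big(1+\max(x,0)\big)^4\quad\text{for }|x|\le\frac L2,\qquad\frac\sigma\beta\Big|_{x=-L/2}\le C\tau .
\end{equation}

It remains to treat $x\le-L/2$. The quadratic $-y(1-y)U(y)$ decreases on $(0,t_c)$. By \eqref{tangent}, it is at least $\beta^2$ at $\eta=\theta_c-1/\beta$. Since $\xi>0$, \eqref{pxi} gives $\dot p/p\ge\beta$ for all $x\le-1$. As $\dot\sigma=t(1-t)p$, this implies $\ddot\sigma\ge\frac\beta2\dot\sigma$. Integrating twice from $-\infty$, we get $-\log P\le2\sigma/\beta$ for $x\le-1$.

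Thus $\log P$ and $\log F^{\rm TW}(-x)$ are both $\bigO(\tau)$ at $x=-L/2$, and by monotonicity for all smaller $x$. Together with \eqref{intsigma} and $n^{1/3}\le L/2$, this proves the theorem.\qed

\section{Large removed corner}\label{sec:large}

Throughout this section $\theta>\theta_c$, and $r\ge s\ge1$ and $k\ge1$ are arbitrary.

\subsection{Construction and analysis of the leading approximation}
By \eqref{UE} and \eqref{Ey}, $E$ increases from $-\infty$ to a positive value as $y$ runs through $(0,\min(t,k/\nu)]$. Let $y_0$ be its zero in this interval, with coordinate $\eta_0$. Since $\partial_tE=-U'<0$, the zero $y_0$ increases from $t_c$ to $k/\nu$ as $\theta$ increases.

Write $y_0=(k-2w)/\nu$, so that $w$ decreases from $w_c$ to $0$. In the notation \eqref{XY}, we have $y_0=Y/\nu$, $1-y_0=X/\nu$, $X^2-\alpha^2=4A$ and $k^2-Y^2=4B$. Hence $E=0$ is equation \eqref{w}. Its root in $(0,w_c)$ is unique, because $E=0$ and $t_c<y<k/\nu$ force $t-y=U/U'>0$.

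With $D=D_rD_s$, direct expansion gives
\begin{equation}\label{ids}
\Delta=YA-XB,\qquad D=Y^2A+X^2B=k^2A+\alpha^2B,\qquad S=k^2XA-\alpha^2YB,
\end{equation}
and then
\begin{equation}\label{param}
t=\frac{Y^2A}D,\quad t-y_0=\frac{XY\Delta}{\nu D},\quad U(y_0)=\frac{4\nu\Delta}{XY},\quad\dot w=-\frac{XYAB}S,\quad h=1-e^{\eta_0-\theta}=\frac\Delta{YA}.
\end{equation}
We introduce
\[
\sigma_0=\frac{t-y_0}4U(y_0)=\frac{\Delta^2}D,\qquad\chi=\frac{1-t}{1-y_0}=1-th,\qquad b_0=b|_{y=y_0}=\frac\chi h,\qquad\Omega=\frac{t-y_0}2\,\partial_\eta E|_{y=y_0}.
\]
Differentiating the second expression for $E$ in \eqref{UE} and using $E=0$, we find
\begin{equation}\label{Omega}
\Omega=th(X^2-\chi\alpha^2)=\frac{XY\Delta S}{D^2},\qquad\text{so that}\qquad\Lambda=h^2\Omega .
\end{equation}
Using \eqref{Ey} instead, we find $\Omega=\Omega_1+\Omega_2$ with
\begin{equation}\label{Omega12}
\Omega_1=y_0(1-y_0)U(y_0),\qquad\Omega_2=(t-y_0)^2\Big(\frac{k^2(1-y_0)}{y_0^2}+\frac{\alpha^2y_0}{(1-y_0)^2}\Big).
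\end{equation}

\begin{lemma}\label{lem:mono}
The following hold for $\theta>\theta_c$.
\begin{itemize}
\item[\rm(a)] $0<\dot\eta_0\le\chi/2$. Consequently $\frac{1-h}2\le\dot h\le1$, $\dot\chi\le-t\chi/2$, and $1-a_c/a\le h\le\theta-\theta_c$.
\item[\rm(b)] $4\sigma_0\le h\Omega=\Lambda/h$.
\item[\rm(c)] $\dot\Lambda\ge\frac12b_0\Lambda$, and $\Lambda$ increases from $0$ to $(r+s)^2$.
\item[\rm(d)] $\int_\theta^\infty b_0\Lambda^{-g}\,d\theta'\le8\chi(\theta)\Lambda(\theta)^{-g}$ for every $g\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
We write $y$ for $y_0$.

(a) Put $e_1=k^2/y^2$ and $e_2=\alpha^2/(1-y)^2$, so that $e_1>e_2$. Implicit differentiation and the inequality $y(1-t)\le t(1-y)$ give
\[
\dot\eta_0=\frac{t(1-t)(e_1-e_2)}{2\big(t(1-y)e_1-y(1-t)e_2\big)}\le\frac\chi2 .
\]
The consequences follow from $\dot h=(1-h)(1-\dot\eta_0)$, from $\dot\chi/\chi=y\dot\eta_0-t$, and from $\eta_0\to\theta_c$ as $\theta\to\theta_c$.

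(b) Since $U=(t-y)U'\le(t-y)e_1$, we have $\Omega_1\le\frac y{t-y}\Omega_2$, that is, $\Omega_1\le\frac yt\Omega$. Hence $4\sigma_0=\frac{th}y\Omega_1\le h\Omega$.

(c) The term $\Omega_1$ increases, because its $y$-derivative is $\nu^2(1-2y)+k^2-\alpha^2\ge4rs$. By (a),
\[
\partial_\theta\log(t-y)\ge b_0\Big(1-\frac y{2t}\Big).
\]
The last factor of $\Omega_2$ has logarithmic derivative at least $-(2-y)\dot\eta_0\ge-(1-\frac y2)hb_0$. Since $\frac yt+(1-y)h=1$, these bounds give $\dot\Omega_2/\Omega_2\ge b_0(1-\frac{yh}2)\ge\frac{b_0}2$. Moreover, $\Omega_2\ge(1-\frac yt)\Omega$ and $2\dot h/h\ge(1-h)/h=\frac ytb_0$. Therefore
\[
\frac{\dot\Lambda}\Lambda\ge\frac yt\,b_0+\Big(1-\frac yt\Big)\frac{b_0}2\ge\frac{b_0}2 .
\]
The limits of $\Lambda$ follow from \eqref{Omega}.

(d) By (c), the integral is at most $2\Lambda^{-g}$, which suffices if $\chi(\theta)\ge\frac12$. Otherwise $t,h>\frac12$ on $[\theta,\infty)$, and there $b_0\le2\chi\le-8\dot\chi$ by (a).
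\end{proof}

\subsection{Formal solution}\label{sec:formal}
Let $\hbar$ be a formal parameter. The equation
\begin{equation}\label{formal}
\hbar\,\mathcal L[\eta]=(t-y)E
\end{equation}
has a unique formal solution $\hat\eta=\eta_0+\sum_{g\ge1}\hbar^g\eta_g$. Indeed, the coefficient of $\hbar^g$ expresses $2\Omega\eta_g$ through $\eta_0,\dots,\eta_{g-1}$. With $\hat y$ the corresponding series for $y$, define $\sigma_g$ by
\begin{equation}\label{sigmahat}
\hat\sigma=\frac{t-\hat y}4U(\hat y)+\hbar\,\frac{\hat y(1-\hat y)}{4(t-\hat y)}(\partial_\theta\hat\eta)^2=\sum_{g\ge0}\hbar^g\sigma_g .
\end{equation}
By \eqref{param}, the functions $\eta_g$ and $\sigma_g$ with $g\ge1$ are rational in $w$ and regular on $[0,w_c)$. They vanish at $w=0$, since $\partial_\theta=\dot w\,\partial_w$ and $\dot w=0$ there. We may therefore define
\begin{equation}\label{Phig}
\Phi_g=\int_\theta^\infty\sigma_g\,d\theta'=\int_0^w\frac{\sigma_gS}{XYAB}\,dw',\qquad g\ge1 .
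\end{equation}

Differentiating \eqref{sigmahat} shows that $\partial_\theta\hat\sigma-b(\hat\eta)\hat\sigma$ equals $\frac{\partial_\theta\hat y}{4(t-\hat y)}$ times the difference of the two sides of \eqref{formal}. Hence it vanishes. Since $\hat\sigma$, $\sigma_0$ and $\sigma$ all equal $rs$ at $t=1$, we obtain
\begin{equation}\label{expform}
\hat\sigma=\sigma_0\exp\Big(-\int_\theta^\infty(b(\hat\eta)-b_0)\,d\theta'\Big),\qquad\sigma=\sigma_0\exp\Big(-\int_\theta^\infty(b(\eta)-b_0)\,d\theta'\Big).
\end{equation}

\begin{lemma}\label{lem:closed}
The function \eqref{Phi0} satisfies $\dot\Phi_0=-\sigma_0$, and $\Phi_0-rs\log(1-t)\to0$ as $t\to1$. For $g=1$, the definition \eqref{Phig} agrees with \eqref{Phi1}.
\end{lemma}
\begin{proof}
By continuity, we may take $r,s,k$ to be generic positive reals. The differential
\[
-\sigma_0\,d\theta=\frac{\Delta^2}D\,d\log\frac{X^2B}{Y^2A}=\frac{\Delta^2S}{DXYAB}\,dw
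\]
has only simple poles, and its coefficient vanishes at infinity. By \eqref{ids}, $\sigma_0=A$ at the zeros of $XB$, and $\sigma_0=B$ at the zeros of $YA$. So the residues at $w=0,\,k,\,-r,\,-s,\,\frac k2,\,-\frac{r+s}2$ are
\[
rs,\qquad(r+k)(s+k),\qquad r(r+k),\qquad s(s+k),\qquad-\frac{k^2}2,\qquad-\frac{\alpha^2}2 .
\]
At the zero of $D_r$, the function $t$ has a simple pole and $y_0=k/(k-\alpha)$. Since $-\sigma_0\,d\theta=\frac{\sigma_0}{t-1}\frac{dt}t$, the residue is $-U(y_0)/4=-r(s+k)$. The zero of $D_s$ is symmetric. These are the coefficients in \eqref{Phi0}. The limit follows from $1-t\sim(r+s)^2w/(rsk)$.

Since $y_0$ is a critical point of $y\mapsto(t-y)U(y)$, the term $\eta_1$ does not contribute to $\sigma_1$. Thus
\[
\sigma_1=\frac{\dot w^2}{XY(t-y_0)},\qquad\frac{\sigma_1S}{XYAB}=\frac{\nu ABD}{XY\Delta S}.
\]
On the other hand, $\partial_w\Delta=-2(A+B)$ and $\partial_wS=6D$. So the $w$-derivative of \eqref{Phi1} is
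\[
\frac14\Big(\frac{Y-X}{XY}+\frac{A+B}\Delta-\frac DS\Big)=\frac14\Big(\frac D{XY\Delta}-\frac DS\Big)=\frac{\nu ABD}{XY\Delta S}.
\]
Finally, \eqref{Phi1} vanishes at $w=0$.
\end{proof}

\subsection{Local form of the equation}
Fix $\theta_*>\theta_c$. In the rest of this section, a subscript $*$ denotes evaluation at $(\theta,\eta)=(\theta_*,\eta_0(\theta_*))$. Introduce local coordinates by
\[
\theta=\theta_*+h_*x,\qquad\eta=\eta_0(\theta_*)+h_*z,\qquad|x|,|z|\le\tfrac14 .
\]
We call a function of $(x,z)$ \emph{tame} if it and each of its partial derivatives are bounded on this square, independently of $r,s,k,\theta_*$. Equation \eqref{ode} becomes
\begin{equation}\label{local}
\tilde{\mathcal L}[z]:=2z''+h_*b\big((z')^2-2z'\big)+h_*(t-y)(z')^2=2\Lambda_*\,\mathcal E(x,z),\qquad\mathcal E=\frac{(t-y)E}{2h_*\Omega_*}.
\end{equation}
By construction, $\mathcal E(0,0)=0$ and $\partial_z\mathcal E(0,0)=1$.

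\begin{lemma}\label{lem:tame}
If $\phi$ is one of $t$, $1-t$, $y$, $1-y$, $t-y$, $b$, then $\phi/\phi_*$ and $\phi_*/\phi$ are tame. The coefficients $h_*b$, $h_*(t-y)$ and $\mathcal E$ are tame.
\end{lemma}
\begin{proof}
The logarithms of $t,1-t,y,1-y$ have bounded derivatives of every positive order in $(\theta,\eta)$, and $h_*\le1$. The function
\[
\frac{1-e^{-d}}{h_*}=1+(1-h_*)\frac{1-e^{-h_*(x-z)}}{h_*}
\]
is tame and at least $2-\sqrt e>0$. By \eqref{b} and $h_*b_*=\chi_*\le1$, this proves all claims except the one about $\mathcal E$.

Put $\varrho=t_*-y_*$ and $H=h_*\Omega_*/\varrho^2$. We have
\[
\partial_z\big(U'(y)\big)=-2h_*\Big(\frac{k^2(1-y)}{y^2}+\frac{\alpha^2y}{(1-y)^2}\Big).
\]
By \eqref{Omega12}, this is $H$ times a tame function. Also $0<U'(y_*)=4\sigma_0(\theta_*)/\varrho^2\le H$ by Lemma \ref{lem:mono}(b). Hence $U'(y)/H$ is tame.

Next, $\partial_z(U(y))=h_*y(1-y)U'(y)$, where $h_*y_*(1-y_*)\le\varrho$, and $U(y_*)=\varrho U'(y_*)$. Hence $U(y)/(\varrho H)$ is tame. So is $2\mathcal E=(t-y)\big(U-(t-y)U'\big)/(\varrho^2H)$.
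\end{proof}

We record three consequences. First, there is an absolute $\delta_0\in(0,\frac14]$ such that
\begin{equation}\label{delta}
\partial_z\mathcal E(0,z)\ge\tfrac12\qquad\text{for }|z|\le\delta_0 .
\end{equation}

Second, in local coordinates \eqref{formal} reads $(\hbar/\Lambda_*)\tilde{\mathcal L}[z]=2\mathcal E$, so $\hat\eta$ corresponds to a series $\sum_g(\hbar/\Lambda_*)^gz_g(x)$. By implicit differentiation and induction on $g$, each derivative of each $z_g$ at $x=0$ is a universal polynomial in derivatives of the tame coefficients at the origin. It is therefore bounded. Note also that $\Omega/\Omega_*=\partial_z\mathcal E(x,z_0(x))$. Since $\theta_*$ is arbitrary, we conclude that
\begin{equation}\label{symbols}
|\partial_\theta^j\eta_g|\le Ch^{1-j}\Lambda^{-g}\quad(g+j\ge1),\qquad|\partial_\theta^jh|\le Ch^{1-j},\qquad|\partial_\theta^j\Lambda|\le Ch^{-j}\Lambda .
\end{equation}
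By Lemma \ref{lem:mono}(a), the interval $|\theta-\theta_*|\le h_*/4$ lies in $(\theta_c,\infty)$. On it, $h$, $\Lambda$ and $t-y_0$ are comparable to their values at $\theta_*$.

Third, let $\eta^{(K)}=\sum_{g=0}^K\eta_g$, with local form $z^{(K)}=\sum_{g=0}^K\Lambda_*^{-g}z_g$. For large $\Lambda_*$, Taylor's formula in $\Lambda_*^{-1}$ gives
\begin{equation}\label{residual}
\tilde{\mathcal L}[z^{(K)}]-2\Lambda_*\mathcal E(x,z^{(K)})=\bigO(\Lambda_*^{-K})\qquad\text{at }x=0 .
\end{equation}

\subsection{Comparison with the formal solution}
We return to the solution $\eta$ of Proposition \ref{prop:ode}. We first show that it stays in the region where \eqref{delta} holds.

\begin{proposition}\label{prop:loc}
If $\Lambda_*$ exceeds an absolute constant, then $|\eta(\theta_*)-\eta_0(\theta_*)|\le\delta_0h_*$.
\end{proposition}
\begin{proof}
\emph{Lower bound.} Let $\psi=\eta_0-\eta$. Wherever $\psi>0$, \eqref{b} gives $b\le b_0\le1/h$ and $t-y\ge(t-y_0)(1-e^{-\psi})/h$. By \eqref{tangent}, it follows that $-(t-y)E\ge2\Omega\psi^2/h$. Equation \eqref{ode} implies $2\ddot\eta\le b+(t-y)E$. Using \eqref{symbols} for $\ddot\eta_0$, we obtain
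\[
\ddot\psi\ge\frac{\Lambda\psi^2}{h^3}-\frac Ch\qquad\text{wherever }\psi>0 .
\]
Apply Lemma \ref{lem:KO} to $\psi/h_*$ on $|x|\le\frac14$, with $c_1=c\Lambda_*$ and $c_2=C\Lambda_*^{-1/2}$. It gives $\psi(\theta_*)\le Ch_*\Lambda_*^{-1/2}\le\delta_0h_*$.

\emph{Upper bound.} Suppose that $\eta(\theta_*)>\eta_0(\theta_*)+\delta_0h_*$, and let $\theta\in[\theta_*,\theta_*+\delta_0h_*]$. Since $\dot\eta>0$ and $\dot\eta_0\le\frac12$, we have $\eta-\eta_0\ge\delta_0h/4$. By \eqref{Ey}, $E$ is at least its value at $\eta_0+\delta_0h/4$. So \eqref{delta}, used with base point $\theta$, gives
\[
E\ge\frac{\delta_0\Lambda}{4h(t-y_0)}\ge E_-:=\frac{c\Lambda_*}{h_*(t_*-y_*)} .
\]
From $\Delta>0$ we get $w^2<rs$, so $X\le2(r+s)$. Hence $1-y>(r+s)/\nu\ge(1-y_*)/2$. Also $y\ge y_*$. By \eqref{riccati},
\[
\frac d{d\theta}\arctan\frac\xi{\sqrt{E_-}}\ge\frac12\sqrt{y(1-y)E_-}\ge\frac c{h_*}\Big(\frac{\Lambda_*y_*}{t_*}\Big)^{1/2}.
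\]
The arctangent is bounded, so $\Lambda_*y_*/t_*\le C$. This bounds $\Lambda_*$ if $y_*\ge t_*/2$. If $y_*<t_*/2$, then $h_*$ and $1-y_*$ exceed $\frac12$, and \eqref{Omega12} with $k\ge1$ gives $\Lambda_*\ge t_*^2/(32y_*^2)$. Then $(\Lambda_*/32)^{1/2}\le\Lambda_*y_*/t_*\le C$. So $\Lambda_*$ is bounded by an absolute constant in both cases.
\end{proof}

\begin{proposition}\label{prop:eta}
For each $K\ge1$ there is $\Lambda_K$, depending only on $K$, such that $|\eta-\eta^{(K)}|\le Ch\Lambda^{-K-1}$ whenever $\Lambda\ge\Lambda_K$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:loc} and \eqref{symbols}, we can choose $\Lambda_K$ so large that $\eta$ and $\eta^{(K)}$ are within $\delta_0h$ of $\eta_0$ on the set $\{\Lambda\ge\Lambda_K\}$. If this set is nonempty, it is a half-line $[\theta_K,\infty)$ with $\Lambda(\theta_K)=\Lambda_K$.

Put $\phi=h\Lambda^{-K-1}$. As $\theta\to\infty$, $\phi$ has a positive limit, while $\eta-\eta^{(K)}\to0$. So $|\eta-\eta^{(K)}|/\phi$ attains its maximum on the half-line at some point $\theta_*$, and we may assume that the maximum is positive. If $\theta_*=\theta_K$, it is at most $2\delta_0\Lambda_K^{K+1}$, and we are done.

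Otherwise, use local coordinates at $\theta_*$ and put $f=z-z^{(K)}$. By \eqref{symbols}, $|\phi'|+|\phi''|\le C\phi$ at $x=0$. Since $|f|/\phi$ has a local maximum there,
\[
|f'|\le C|f|,\qquad\sgn(f)f''\le C|f|\qquad\text{at }x=0 .
\]
In particular $z'(0)$ is bounded. By Lemma \ref{lem:tame},
\[
\sgn(f)\big(\tilde{\mathcal L}[z]-\tilde{\mathcal L}[z^{(K)}]\big)\le C|f|\qquad\text{at }x=0 .
\]
By \eqref{local}, \eqref{delta} and \eqref{residual}, the left side is at least $\Lambda_*|f|-C\Lambda_*^{-K}$. These constants do not depend on $\Lambda_K$, so we may assume $\Lambda_K\ge2C$. Then $|f(0)|\le2C\Lambda_*^{-K-1}$, and the maximum is at most $2C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large} and Corollary \ref{cor:IJ}}

\paragraph{Proof of \eqref{main}.}
Write $b(\hat\eta)=\sum_g\hbar^gb_g$. Since $b/b_*$ is tame, \eqref{symbols} and Proposition \ref{prop:eta} give, for $\Lambda\ge\Lambda_K$,
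\[
b_g=\bigO(b_0\Lambda^{-g}),\qquad b(\eta)=\sum_{g=0}^Kb_g+\bigO(b_0\Lambda^{-K-1}).
\]
Insert this in \eqref{expform}, integrate using Lemma \ref{lem:mono}(d), and expand the exponentials. By Lemma \ref{lem:mono}(b), $\sigma_0\chi\le b_0\Lambda/4$. We obtain
\[
\sigma_g=\bigO(\sigma_0\chi\Lambda^{-g})=\bigO(b_0\Lambda^{1-g})\quad(g\ge1),\qquad\sigma-\sum_{g=0}^K\sigma_g=\bigO(b_0\Lambda^{-K}).
\]
The function $\log P-\log M-\sum_{g=0}^K\Phi_g$ has derivative $\sum_{g=0}^K\sigma_g-\sigma$. It tends to $0$ as $\theta\to\infty$, by (F1) and Lemma \ref{lem:closed}. A second application of Lemma \ref{lem:mono}(d) gives both bounds in \eqref{main}.

\paragraph{Proof of \eqref{mainIJ}.}
At $w=w_c$ we have $\Delta=0$, which implies
\[
\nu w^2=rsY,\qquad\nu(k-w)^2=(r+k)(s+k)Y,\qquad\nu(r+w)^2=r(r+k)X,\qquad D_r^2=r(s+k)XY,
\]
and the same identities with $r$ and $s$ interchanged. When we substitute them in \eqref{Phi0}, the terms with $\log X$ and $\log Y$ cancel. With $\ell(z)=\frac12z^2\log z$, what remains is
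\[
-\Phi_0|_{w=w_c}=\ell(r)+\ell(s)+\ell(k)+\ell(\nu)-\ell(r+s)-\ell(r+k)-\ell(s+k).
\]
For $z\ge1$, Barnes' function satisfies
\begin{equation}\label{barnes}
\log\mathcal G(z+1)=\ell(z)-\tfrac34z^2+\tfrac z2\log2\pi-\tfrac1{12}\log z+\zeta'(-1)+\bigO(z^{-2}).
\end{equation}
Hence
\[
\log M=-\Phi_0|_{w=w_c}-\frac1{12}\log\frac{rsk\nu}{(r+s)(r+k)(s+k)}+\zeta'(-1)+\bigO(n^{-2}).
\]
Adding $\Phi_0+\Phi_1$ and using \eqref{main} with $K=1$ gives \eqref{mainIJ}.

\paragraph{Proof of \eqref{PLambda} and \eqref{headline}.}
By \eqref{param} and \eqref{Omega},
\begin{equation}\label{JLambda}
\frac J\Lambda=\Big(\frac{\nu AD}{\gamma^2X^2Y}\Big)^2 .
\end{equation}
The factors $A/X^2=\frac14(1-\alpha^2/X^2)$, $D$ and $1/Y$ are nondecreasing in $w$. At $w_c$ we have $A=\gamma X/\nu$ and $D=\gamma XY$, so \eqref{JLambda} tends to $1$. Thus $J\le\Lambda$.

Suppose that $\chi(\theta)\ge\frac12$. Then $\chi\ge\frac12$ on $(\theta_c,\theta]$, so Lemma \ref{lem:mono} gives $\sigma_0\le b_0\Lambda/2\le\dot\Lambda$ there. Hence $I=\int_{\theta_c}^\theta\sigma_0\le\Lambda$. By \eqref{mainIJ},
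\begin{equation}\label{half}
\log(1/P)\le C(1+\Lambda)\qquad\text{if }\Lambda\ge\mathsf C_1\text{ and }\chi\ge\tfrac12 .
\end{equation}

Now let $a\le1$. If $\Lambda\ge\mathsf C_1$, then \eqref{half} applies because $\chi\ge1-t\ge\frac12$. If $(r+s)^2\le16\mathsf C_1$, then $P\ge(1-t)^{rs}\ge2^{-4\mathsf C_1}$. In the remaining case, Lemma \ref{lem:mono}(c) provides a weight $a'>a$ at which $\Lambda=\mathsf C_1$. By \eqref{Omega}, $\Lambda\ge(th)^4(r+s)^2$, so $\chi\ge\frac12$ at $a'$. Since $P$ decreases with $a$, \eqref{half} at $a'$ gives $\log(1/P)\le C$ at $a$. This proves \eqref{PLambda}. Together with \eqref{main}, it implies \eqref{headline}.

\paragraph{Lower bounds for $\Lambda$.}
Solving $U(t_c)=0$ for $k$, and using $t_c<k/\nu$ to select the root, we find $k=k_c|_{a=a_c}$. As $a$ grows, $k_c$ increases and $k_c/a^2$ decreases. So $a>a_c$ is equivalent to $k<k_c$, and then $a_c^2/a^2\le k/k_c$. Lemma \ref{lem:mono}(a) now gives $h\ge\frac12(1-k/k_c)$. Since $A\ge rs$, \eqref{Lambdalower} follows.

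Finally,
\[
\frac{k_c-k}N\ge a^2(1-\kappa)+2a\sqrt{(1+a^2)(1-\mu)(\mu-\kappa)}-\kappa .
\]
The right side has slope at most $-1$ in $\kappa$. Put $\vartheta=\sqrt\mu-a\sqrt{1-\mu}$, so that $(1+a^2)(\mu-\kappa_2)=\vartheta^2$. At $\kappa=\kappa_2$ the right side equals $2a\sqrt{1-\mu}\,(|\vartheta|-\vartheta)\ge0$. Hence $k_c-k\ge N(\kappa_2-\kappa)$ for $\kappa<\kappa_2$. As $k_c=\bigO(N)$ and $rs\ge\delta^2N^2$, the last claim of Corollary \ref{cor:IJ} follows from \eqref{Lambdalower}.\qed

\subsection{Proof of Corollary \ref{cor:num}}

(a) For $k=0$ the expansion is exact. Fix $k\ge1$ and $a$. Equation \eqref{w} is analytic in $(w,\mu,1/N)$. At $1/N=0$ it becomes
\[
a^2w(k-w)=\mu(1-\mu)(k-2w)^2,
\]
which has a simple root in $(0,k/2)$. Hence $w$, $\Phi_0/N^2$ and $\Phi_1$ are analytic in $(\mu,1/N)$ near $[\delta,1-\delta]\times\{0\}$, and $\Lambda\asymp N^2$. Apply \eqref{barnes} to the six large arguments in \eqref{Mac}. Then \eqref{main} gives, uniformly in $\mu\in[\delta,1-\delta]$,
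\[
\log F_N^{m,k+1}(a;\epsilon)=f_2(\mu)N^2+f_1(\mu)N-\tfrac{k^2}2\log N+f_0(\mu)+\bigO(N^{-1}),
\]
with continuous functions $f_j$. They agree with the coefficients of \cite[Theorem 1.1]{CC} at every rational $\mu$, and hence everywhere.

(b) The functions $I,J,\Lambda$ make sense for positive real $r,s,k$. At $y=t=t_c$ we have $\partial_yE=2U'\ne0$. So $\eta_0$ extends analytically, in all parameters, across $\theta=\theta_c$, where $\dot\eta_0=\frac12$. As $\theta\to\theta_c$, it follows that
\[
h\sim\tfrac12(\theta-\theta_c),\qquad\sigma_0\sim\tfrac14\beta^3(\theta-\theta_c)^2,\qquad\Omega\sim\Omega_1\sim2\beta^3(\theta-\theta_c).
\]
Thus $I$ is $(\theta-\theta_c)^3$ times an analytic function. Using also \eqref{JLambda}, we get, locally uniformly in $(r,s,k)$,
\begin{equation}\label{edge}
I\sim\frac{\beta^3(\theta-\theta_c)^3}{12},\qquad J\sim\Lambda\sim6I .
\end{equation}

With $\kappa_+=\kappa+\frac1{2N}$ and $\mathbf e=(\epsilon,\frac12,-\frac12)$, we have $(r,s,k)=N(1-\mu,\mu-\kappa_+,\kappa_+)+\mathbf e$. Expand \eqref{mainIJ} by homogeneity and compare with \eqref{CCmain}. This yields, first on a dense set and then by continuity,
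\[
C_2(\kappa,\mu)=\tfrac12\log(1+a^2)-I,\qquad C_0(\kappa,\mu)=\zeta'(-1)-\tfrac1{24}\log J-\tfrac12\partial_{\mathbf e}^2I,
\]
where the right sides are evaluated at $(r,s,k)=(1-\mu,\mu-\kappa,\kappa)$.

For $\mu>\frac{a^2}{1+a^2}$ we have $\vartheta>0$, so $\theta-\theta_c\to0$ as $\kappa\uparrow\kappa_2$. Therefore $\partial_{\mathbf e}^2I\to0$. The expansion of $C_2$ stated in \cite[Remark 1.11]{CC}, and proved in the last subsection of that paper, says that $I\sim(\kappa_2-\kappa)^3/(12c^*)$. By \eqref{edge}, $J\sim(\kappa_2-\kappa)^3/(2c^*)$, and the claim follows.\qed

\end{document}
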